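\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\W}{\mathcal{W}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\CO}{\mathrm{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ni}{\mathbb{N}_\infty}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\hist}{\operatorname{hist}}
\newcommand{\src}{\operatorname{src}}

\title{The decidable argument-sequence fragments\\ of first-order logic with equality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
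\maketitle

\begin{abstract}
\noindent
We determine which restrictions on the argument sequences of atomic formulas make first-order logic with unrestricted equality decidable. There is a single obstruction, which we call an independent triple, and it is the same with and without counting quantifiers. We also determine which of these fragments have the finite model property and, in the presence of counting, which have a decidable finite satisfiability problem.
\end{abstract}

\section{Introduction}

An argument-sequence fragment of first-order logic requires that variables are quantified in the order $v_1,v_2,\dots$, and prescribes the sequences of variables to which relation symbols may be applied. For example, the sentence
\[\forall v_1\exists v_2\forall v_3\,\bigl(R(v_1,v_2,v_3)\land v_1\neq v_3\to R(v_1,v_3,v_2)\bigr)\]
needs equality and the two sequences $123$ and $132$. The idea goes back to Quine \cite{quine}. Its best known instances are the ordered logic \cite{herzig}, the fluted logic \cite{pst} and the adjacent fragment \cite{bkp}; further examples are given in \cite{yp}.

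These fragments have mostly been studied one at a time, and the border between the decidable and the undecidable ones has looked irregular. Jaakkola \cite{jaakkola} examined minimal extensions of the ordered logic. He found that equality is harmless, and that swapping the last two variables preserves decidability, but that the two together destroy the finite model property. He left open whether that combination is decidable. Bednarczyk, Kojelis and Pratt-Hartmann \cite{bkp} proved that the adjacent fragment is decidable and that no argument sequence can be added to it. Counting quantifiers can be added to the fluted logic \cite{ph21}. For the adjacent fragment, Kojelis \cite{kojelis} showed that they make finite satisfiability undecidable with three variables and satisfiability undecidable with four; decidability of satisfiability with three variables is announced there as a claim.

In this article we locate the border for \emph{all} argument-sequence fragments with equality. As in the classical decision problem \cite{bgg}, equality may be used between any two variables. (The fluted and adjacent fragments restrict equality atoms too, and they are undecidable under the present convention.) With each fragment we associate a graph which describes how information can travel between variable assignments and atoms. Three elements form an \emph{independent triple} if each of them can be forgotten while the other two are remembered. Our main result is that a fragment is decidable if and only if it has no independent triple. On the decidable side one can add counting quantifiers, and there is no bound on arities or on the number of variables. In particular, Jaakkola's question has a positive answer.

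The same graph governs finite models. We identify the configuration that destroys the finite model property, both with and without counting, and the configuration that makes finite satisfiability undecidable with counting. The counting fragments thereby fall into four classes. In one of them satisfiability is decidable although finite satisfiability is not.

That class is the main difficulty, since its finite models can encode arbitrary Diophantine equations. We never describe the possible cardinalities arithmetically. We only show that they form a topologically closed, recursively enumerable set of vectors over $\N\cup\{\infty\}$. These two properties survive the elimination of variables, and together with the completeness theorem they give an algorithm.

Several ingredients are borrowed. Eliminating variables from the top down is the strategy of \cite{pst,bkp}. Counting types in $\N\cup\{\infty\}$, and building an infinite structure greedily around a finite exceptional part, come from work on two-variable logic with counting \cite{gor,ph05}. Our lower bounds use standard encodings of tilings \cite{bgg} and, as in \cite{kojelis}, of Diophantine equations.

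\section{Presenting fragments by graphs}

Vocabularies are relational and have no $0$-ary symbols. An \textbf{argument sequence} is a non-empty finite word over the positive integers. A \textbf{pattern} $\W$ consists of a set of \emph{kinds} and, for each kind $\kappa$, a set $W_\kappa$ of argument sequences of a common length. There are infinitely many relation symbols of each kind, and that length is their arity. If there is just one kind for each arity, we identify $\W$ with the set of all its sequences.

\begin{definition}
The sets $\FO_k[\W]$, where $k\in\N$, are generated as follows.
\begin{enumerate}
\item If $R$ has kind $\kappa$ and $f_1\cdots f_m\in W_\kappa$ has no letter above $k$, then $R(v_{f_1},\dots,v_{f_m})$ is in $\FO_k[\W]$. If $i,j\le k$, then so is $v_i=v_j$.
\item Each $\FO_k[\W]$ is closed under $\neg$ and $\land$.
\item If $\varphi\in\FO_{k+1}[\W]$, then $\exists v_{k+1}\varphi\in\FO_\ell[\W]$ for all $\ell\ge k$.
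\end{enumerate}
The sets $\CO_k[\W]$ are defined in the same way, allowing also the quantifiers $\exists^{\ge n}$. We write $\FO[\W]$ and $\CO[\W]$ for the sets of sentences $\FO_0[\W]$ and $\CO_0[\W]$.
\end{definition}

Formulas of $\CO_k[\W]$ are evaluated at $k$-tuples, and they also belong to $\CO_{k+1}[\W]$. We do not assume that $\W$ is recursive. A problem is called decidable for a fragment if some algorithm solves it on all sentences of that fragment.

Fix a countably infinite set $\Omega$. A \textbf{position} is a finite, possibly empty, tuple over $\Omega$. The position $(a_1,\dots,a_k)$ \textbf{reads} the pair $(\kappa,(a_{f_1},\dots,a_{f_m}))$ whenever $f_1\cdots f_m\in W_\kappa$ has no letter above $k$. Pairs that are read by some position are called \textbf{cells}.

\begin{definition}
The \textbf{nodes} of the undirected graph $G(\W)$ are the positions and the cells. Each position $\bar a$ is adjacent to the positions $\bar ab$, where $b\in\Omega$, and to the cells that it reads.
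\end{definition}

The \textbf{support} $\supp(n)$ of a node is the set of elements of $\Omega$ occurring in it. A path \textbf{keeps} $S$ if all its nodes contain $S$. For $S\subseteq\supp(n)$, let $[n]_S$ be the set of nodes reachable from $n$ by a path that keeps $S$, and put
\[\cl_n(S)=\bigcap\{\supp(p)\mid p\in[n]_S\}.\]
Thus $\cl_n(S)$ consists of the elements that cannot be forgotten as long as $S$ is remembered.

A node $p$ is a \textbf{face} of $n$ if $\supp(p)\subseteq\supp(n)$ and $p\in[n]_{\supp(p)}$. The face is \emph{proper} if its support is smaller than that of $n$. Otherwise $p$ and $n$ are \textbf{equivalent}. Finally, a \textbf{choice} of $w$ is a position $\bar aw$ such that $w$ does not occur in $\bar a$.

\section{Relevant configurations and classification results}

We now define the configurations of $G(\W)$ that control the behaviour of the fragments.

\begin{definition}\label{def:conf}\leavevmode
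\begin{enumerate}
\item An \textbf{independent triple} consists of elements $x,y,z$ of a node $n$ such that $x\notin\cl_n\{y,z\}$, $y\notin\cl_n\{x,z\}$ and $z\notin\cl_n\{x,y\}$.
\item A \textbf{turn} between distinct elements $y$ and $w$ consists of a choice of $y$ and a choice of $w$ which are equivalent.
\item A turn is \textbf{counted} if one of its choices is a proper face of another choice of the same element.
\item A \textbf{double turn} consists of a turn between $y$ and $w$ and a turn between $x$ and $y$, where the choices of the second are faces of those of the first and do not contain $w$.
\end{enumerate}
\end{definition}

In a turn, either of two elements can be regarded as the one that was quantified last. We can now state our results, which are summarized in Table 1.

\begin{theorem}\label{main}
Let $\W$ be any pattern.
\begin{enumerate}
\item If $\W$ has no independent triple, then satisfiability is decidable for $\CO[\W]$, and hence for $\FO[\W]$.
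\item Otherwise satisfiability is $\Pi^0_1$-hard for $\FO[\W]$, and its unsatisfiable sentences are recursively inseparable from its finitely satisfiable ones.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{mainfin}
Suppose that $\W$ has no independent triple.
\begin{enumerate}
\item $\CO[\W]$ has the finite model property iff $\W$ has no turn.
\item $\FO[\W]$ has the finite model property iff $\W$ has no counted turn.
\item Finite satisfiability is decidable for $\CO[\W]$ iff $\W$ has no double turn.
\end{enumerate}
\end{theorem}

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Configurations & Satisfiability & Finite sat. & FMP\\
\hline
no triple, no turn & decidable & decidable & yes\\
no triple, a turn, no double turn & decidable & decidable & no\\
no triple, a double turn & decidable & undecidable & no\\
a triple & undecidable & undecidable & no\\
\hline
\end{tabular}
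\caption{The four classes of fragments $\CO[\W]$.}
\end{table}

The positive claims are proved in Sections 5 and 6, and the negative ones in Section 7. For finite patterns the conditions can be tested mechanically (Remark \ref{rem:test}). Let us first see that all four classes occur. Let $\mathcal S$ be the pattern consisting of the sequences
\[1\cdots j\,k\quad(k>j\ge0)\qquad\text{and}\qquad 1\cdots(j-1)\,k\,j\quad(k>j\ge1).\]

\begin{proposition}\label{stack}
The pattern $\mathcal S$ has a double turn but no independent triple.
\end{proposition}
\begin{proof}
The turns $(xyw,xwy)$ and $(xy,yx)$ form a double turn. For the second claim, take three elements of a node and name them so that $x$ \emph{leads}, meaning that it occurs before all occurrences of $y$ and $z$. We show that if two adjacent nodes contain $y$ and $z$, and $x$ leads in one of them, then it leads in the other. This gives $x\in\cl_n\{y,z\}$.

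For two positions the claim is clear. Consider a position and a cell of length $m$ read by it. They have the same first $m-2$ entries. Moreover $y$ or $z$ occurs among the first $m-1$ entries of the position, because a sequence of length $m$ in $\mathcal S$ has at most one letter above $m-1$. So if $x$ leads in either node, it first occurs among the common $m-2$ entries, and it leads in both.
\end{proof}

\begin{corollary}
Satisfiability is decidable for the algebra $\mathrm{GRA}(s,E,\neg,C,\cap,\exists)$ of \cite{jaakkola}.
\end{corollary}
\begin{proof}
Besides Boolean operations, its operators swap the last two coordinates, equate them, restrict the last coordinate by a unary relation, and project the last coordinate away. Give each subterm of positive arity a relation symbol and a defining axiom, and write the $0$-ary subterms as sentences. This uses only the sequences $1\cdots k$, \ $1\cdots(k-2)\,k\,(k-1)$ and $k$, all of which are in $\mathcal S$.
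\end{proof}

\begin{example}\leavevmode
\begin{enumerate}
\item The sequences $1\cdots k$ give the ordered logic. They belong to $\mathcal S$, so there is no triple. A path preserves the order in which the kept elements first occur, so there is no turn either.
\item The words over $\{1,2\}$ give the turn $(yw,wy)$. An element that first occurs after the second entry of a position cannot be carried to a cell. So there is no triple, no counted turn and no double turn.
\item The three-variable adjacent fragment permits the words over $\{1,2,3\}$ in which $1$ and $3$ are never neighbours. As in the previous item, only positions $abc$ with three distinct entries can give a triple. A cell that is read by $abc$ and contains $a$ and $c$ also contains $b$, and it determines $b$ as the only element neighbouring both of the others. Hence $b\in\cl_{abc}\{a,c\}$. So this fragment is decidable with counting and unrestricted equality.
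\item The fluted sequences $123$ and $234$ give a triple. The position $cabc$ reads both $cab$ and $abc$, so these two positions are equivalent. Thus any entry of $abc$ can be rotated to the end and dropped.
\end{enumerate}
\end{example}

\section{Faces and rays}

This section collects the structural facts used in the rest of the article. They hold in $G(\W)$ and, with the same proofs, in its \emph{truncation} to the positions of length at most $d$ and the cells that they read. Maps $\Omega\to\Omega$ act on nodes entrywise, and $(a\,b)$ denotes a transposition. A set $S\subseteq\supp(n)$ is a \textbf{flat} of $n$ if $\cl_n(S)=S$.

\begin{lemma}\label{faces}\leavevmode
\begin{enumerate}
\item[(a)] Every map $\sigma:\Omega\to\Omega$ takes paths to paths. If $p$ is a face of $n$, then $\sigma p$ is a face of $\sigma n$.
\item[(b)] Each set $\cl_n(S)$ is a flat. The flats of $n$ are exactly the supports of its faces, and they are closed under intersection.
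\item[(c)] Every node with non-empty support is equivalent to a choice.
\item[(d)] If $p$ is a face of the choice $\bar aw$, $w\in\supp(p)$ and $b\in\supp(\bar a)\setminus\supp(p)$, then $(w\,b)p$ is a face of $\bar a$.
\end{enumerate}
\end{lemma}
\begin{proof}
Claim (a) is immediate. For (b), the empty position is a face of every node, so assume $S\ne\varnothing$. Take $p\in[n]_S$ with as few elements as possible, and suppose that some $q\in[n]_S$ omits an element of $p$. Take a path from $p$ to $q$ that keeps $S$, and replace in it all elements outside $\supp(p)$ by an element of $S$. The result is a path from $p$ that keeps $S$ and ends in a node with fewer elements, a contradiction. So $\supp(p)=\cl_n(S)$. All nodes of $[n]_S$ contain this set, so it is a flat and $p$ is a face. Conversely, the support of a face is clearly a flat. Since $\cl_n$ is monotone, an intersection of flats is a flat.

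For (c), take a position that reads a given cell, and replace those of its elements which are not in the cell by an element of the cell. The new position is equivalent to the cell. A position is equivalent to its shortest prefix with the same support. For (d), apply (a) to the map which sends $w$ to $b$ and fixes everything else, and note that $\bar ab$ is equivalent to $\bar a$.
\end{proof}

Faces of $n$ with the same support are equivalent. If $p$ is a face of $n$, then the faces of $p$ are those faces of $n$ whose support lies in $\supp(p)$, because $[p]_S=[n]_S$ for all $S\subseteq\supp(p)$.

An \textbf{object} is an equivalence class of nodes, and its \textbf{dimension} is the size of its support. We speak of faces and flats of objects in the obvious sense. The \textbf{ray} of a position $\bar a$ is the family $r=(r_b)_{b\notin\supp(\bar a)}$, where $r_b$ is the object of $\bar ab$. Its \textbf{base} is the object of $\bar a$, and we say that $r_b$ \emph{lies on $r$ in direction $b$}.

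Since $r_{b'}=(b\,b')r_b$, a ray and its base are determined by one member together with its direction. By (c), every object of positive dimension lies on a ray. It lies on more than one ray iff it contains a turn, and in that case we call it \textbf{reversible}.

\begin{lemma}\label{rays}
Suppose that there is no independent triple and that all one-element subsets of supports are flats. Let $\rho$ be a ray whose base $P$ has positive dimension. Then there is a canonical ray $r$, the \textbf{predecessor} of $\rho$, whose base has support $B\subsetneq\supp(P)$ and which satisfies the following.
\begin{enumerate}
\item[(i)] If $b\notin\supp(P)$, then $r_b$ is a proper face of $\rho_b$, and every proper face of $\rho_b$ is a face of $P$ or of $r_b$.
\item[(ii)] If $b\in\supp(P)\setminus B$, then $r_b$ is a face of $P$.
\end{enumerate}
Moreover, an object has at most two faces whose dimension is one less than its own. If it lies on two rays, in directions $y$ and $w$, then they have the same predecessor $r$, and their bases are $r_w$ and $r_y$.
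\end{lemma}
\begin{proof}
Let $\rho$ be the ray of $\bar a$, and let $S$ be the support of a choice $\bar aw$. Then $S\setminus\{w\}$ is a flat. The flats containing $w$ form a chain. Indeed, if $F,F'$ were two of them with $x\in F\setminus F'$ and $y\in F'\setminus F$, then $F$, $F'$ and $S\setminus\{w\}$ would show that $x,y,w$ is an independent triple. So there is a largest flat $F\ne S$ that contains $w$. Let $p$ be a face with support $F$, and put $B=F\setminus\{w\}$.

We claim that $p$ is equivalent to a choice of $w$. If $B=\varnothing$, this is Lemma \ref{faces}(c). Otherwise let $\sigma$ fix $F$ pointwise and map the rest of $S$ into $B$. Then $(\sigma\bar a)w$ is a choice with support $F$, and $\sigma p=p$ is one of its faces. This proves the claim.

Let $r$ be the ray on which the object of $p$ lies in direction $w$. Then (i) holds for $b=w$ by the definition of $F$, and hence for all $b$ by symmetry. Claim (ii) is Lemma \ref{faces}(d).

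Three flats of the form $S\setminus\{x\}$ would give an independent triple. Finally, suppose that $\rho_w$ also lies on a ray in direction $y\neq w$. Then $F=S\setminus\{y\}$, so $r_w$ is the base of that ray. By (ii), $r_y$ is a face of $P$ with the same support, so $r_y=P$. Exchanging $y$ and $w$ shows that $r$ is the predecessor of both rays.
\end{proof}

\begin{remark}\label{rem:test}
By Lemma \ref{faces}(a), when we test whether $p$ is a face of $n$ we only need paths that use the elements of $n$. So all the above notions are computable in a truncated graph of a finite pattern.

If $d$ is the largest letter of $\W$, the configurations of Definition \ref{def:conf} can be sought in the truncation at $d$. Indeed, each of them is witnessed by choices $\bar aw$ from which $w$ can be carried to a cell (see Section 7), and these have length at most $d$. In a path between such nodes, longer positions can be replaced by their prefixes of length $d$.
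\end{remark}

\section{Patterns without independent triples}

In this section we prove Theorem \ref{main}(1). We begin with a lemma on coloured graphs, which will handle the reversible objects.

Let $\Ni=\N\cup\{\infty\}$ be the one-point compactification of $\N$. For a finite set $D$, the space $\Ni^D$ is compact and countable. The \textbf{histogram} of a countable family of elements of $D$ is the vector in $\Ni^D$ that counts their occurrences. A map $D\to D'$ induces, by summing over its fibres, a continuous map $\Ni^D\to\Ni^{D'}$, which we call a \textbf{marginal map}.

A subset of $\Ni^D$ is \textbf{tame} if it is closed and recursively enumerable. Tame sets are given by algorithms that enumerate them. Tameness is effectively preserved by finite intersections, by translations by finite vectors, and by images and preimages under marginal maps.

A set is a \textbf{threshold set} if, for some $N\ge1$, membership of $h$ depends only on the numbers $\min(h(c),N)$. If $N=1$ works, it is a \textbf{support set}. By compactness, the threshold sets are exactly the sets that are both closed and open.

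Fix finite sets $D$ and $E$, a map $\src:E\to D$ and an involution $e\mapsto\bar e$ of $E$. A \textbf{coloured graph} is a countable, possibly empty, set with vertex colours $c(u)\in D$ and edge colours $e(u,v)\in E$ for all $u\ne v$. We require that $e(v,u)=\overline{e(u,v)}$ and $\src(e(u,v))=c(u)$. The \emph{degree} $\deg(u)\in\Ni^E$ is the histogram of $(e(u,v))_{v\ne u}$.

Given sets $H_c\subseteq\Ni^E$ for $c\in D$, an \textbf{$H$-graph} is a coloured graph in which $\deg(u)\in H_{c(u)}$ for all $u$. Let $\Gamma(H)\subseteq\Ni^D$ be the set of histograms of the vertex colours of $H$-graphs.

\begin{lemma}\label{graphs}
If all $H_c$ are tame, then $\Gamma(H)$ is tame, and it can be enumerated uniformly from enumerations of the sets $H_c$.
\end{lemma}
\begin{proof}
The complement of $H_c$ is a union of sets each of which fixes some entries to finite values and bounds the others from below. So the non-empty $H$-graphs are the countable models of a first-order theory. Let $h\ne0$ be a limit of points of $\Gamma(H)$. Add sentences which say that colour $c$ has exactly $h(c)$ vertices if $h(c)$ is finite, and infinitely many otherwise. The resulting theory is finitely satisfiable, so it has a countable model. Since $0$ is an isolated point, $\Gamma(H)$ is closed.

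To enumerate $\Gamma(H)$ we use \emph{certificates}. A certificate consists of a finite coloured graph $Z$ and finitely many \emph{classes}. Class $i$ specifies a vertex colour $c_i$, colours for the edges from such a vertex to $Z$, a multiplicity $m_i\in\Ni\setminus\{0\}$, and a vector $q_i\in\Ni^E$ which vanishes outside $\src^{-1}(c_i)$. Let $V$ consist of $Z$ and $m_i$ vertices of each class $i$. All vertex colours, and the colours of all edges that meet $Z$, are then determined. We require the following.
\begin{enumerate}
\item[(C1)] Each $z\in Z$ has its degree in $H_{c(z)}$. For each class $i$, the sum of $q_i$ and the histogram of its edges to $Z$ is in $H_{c_i}$.
\item[(C2)] For all classes $i,j$, possibly equal, there is $e$ with $q_i(e)=q_j(\bar e)=\infty$.
\item[(C3)] If $q_i(e)>0$, then $q_j(\bar e)>0$ for some class $j$ with $m_j=\infty$.
\end{enumerate}
The certificates can be enumerated. It remains to show that the vertex histograms of their sets $V$ are exactly the members of $\Gamma(H)$.

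Given a certificate, we colour the edges within $V\setminus Z$ so that a vertex of class $i$ gets $q_i(e)$ further edges of colour $e$. List the following tasks in one sequence: to colour a given pair, and to give a given vertex of class $i$ at least $n$ further edges of colour $e$, where $n\le q_i(e)$ is finite. At each stage only finitely many of these edges have been coloured. An uncoloured pair gets the colour provided by (C2). A vertex that lacks an edge of colour $e$ is joined by such an edge to an untouched vertex of the class provided by (C3). No finite entry of any $q_i$ is ever exceeded, so by (C1) the limit is an $H$-graph.

Conversely, consider an $H$-graph. If it is finite, we take it as $Z$ and use no classes. Otherwise call $(c,p)$ a \emph{limit} if $p$ is the limit of the degrees of an infinite sequence of distinct vertices of colour $c$. Then $p\in H_c$, since $H_c$ is closed. Say that $(c,p)$ \emph{covers} $u$ if $c(u)=c$ and $\deg(u)$ agrees with all finite entries of $p$. A limit covers almost all vertices of a sequence that defines it.

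Finitely many limits cover all but finitely many vertices. If not, list the countably many limits and pick distinct vertices $u_n$ such that $u_n$ is not covered by the first $n$ of them. By compactness some subsequence defines a limit, which covers almost all of that subsequence. This is a contradiction.

Fix such a finite set of limits. Let $Z$ be a finite set that contains the uncovered vertices. We also make sure that, for each $e\in E$, if some finite set meets all edges of colour $e$, then $Z$ does. For $u\notin Z$ choose one of the fixed limits $(c(u),p_u)$ that covers $u$. Note that $p_u\ge\deg(u)$. Let $q_u$ be $p_u$ minus the histogram of the edges from $u$ to $Z$. Grouping the vertices by $c(u)$, $p_u$ and their edges to $Z$ gives finitely many classes, and (C1) holds.

For (C2), let $(c,p)$ and $(c',p')$ be limits, and let $a$ and $a'$ be the sums of the finite entries of $p$ and $p'$. Take disjoint sets $U,U'$ of $N>a+a'$ vertices covered by the respective limits. At most $Na$ pairs $(u,v)\in U\times U'$ have $p(e(u,v))<\infty$, and at most $Na'$ have $p'(e(v,u))<\infty$. Some pair has neither property, and its colour is as required.

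For (C3), suppose that $q_u(e)>0$. If $Z$ met all edges of colour $e$, then each vertex outside $Z$ would have at most $|Z|$ such edges. Then $p_u(e)$ would be finite, hence equal to $\deg(u)(e)$, and we would get $q_u(e)=0$. So no finite set meets all edges of colour $e$. Therefore infinitely many $v\notin Z$ receive such an edge from outside $Z$. They all satisfy $q_v(\bar e)>0$, and infinitely many of them are in the same class.
\end{proof}

Now let $\W$ have no independent triple, and let $\varphi\in\CO[\W]$ use only the variables $v_1,\dots,v_d$. We discard the kinds and sequences not used in $\varphi$, add a new unary kind with the sequences $1,\dots,d$, and truncate the graph at $d$. The new cells make all one-element subsets of supports into flats. They create none of the configurations of Definition \ref{def:conf}, since these involve only paths that keep at least two elements. So Lemma \ref{rays} applies. Objects are now finite sets of nodes, and they fall into finitely many orbits under the permutations of $\Omega$.

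\begin{definition}
A \textbf{labelling problem} consists of the following data.
\begin{enumerate}
\item A set $\mathcal O$ of objects that is closed under faces and contains all objects of dimension at most one.
\item For each $o\in\mathcal O$, a finite set of \emph{labels} and a set of \emph{admissible} types. A \textbf{type} of $o$ assigns a label to each face of $o$, including $o$ itself.
\item For each ray $r$ with members in $\mathcal O$ and each type $t$ of its base, a set $K_r(t)$ of histograms of types of members of $r$.
\end{enumerate}
The data must be equivariant: permutations of $\Omega$ act on them, and a permutation which fixes $\supp(o)$ pointwise fixes each label of $o$. We identify the types of $r_b$ and $r_{b'}$ through $(b\,b')$.

A \textbf{solution} over a non-empty set $A\subseteq\Omega$ labels all objects of $\mathcal O$ with support in $A$, so that all resulting types are admissible. In addition, whenever the base of a ray $r$ as in item 3 has support $B\subseteq A$ and type $t$, the histogram $\hist(r)$ of the types of $(r_b)_{b\in A\setminus B}$ must belong to $K_r(t)$.
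\end{definition}

By equivariance a problem is specified by its data on finitely many representatives, as is usual for nominal sets \cite{bkl}.

\begin{lemma}\label{start}
One can compute a labelling problem that has a solution over $A$ iff $\varphi$ has a model with domain $A$. Its sets $K_r(t)$ are threshold sets, and they are support sets if $\varphi\in\FO[\W]$.
\end{lemma}
\begin{proof}
Let $\mathcal O$ contain all objects. A label of an object assigns truth values as follows: at each of its cells to the relation symbols of $\varphi$ of that kind, and at each of its positions of length $k$ to the subformulas of $\varphi$ that belong to $\CO_k[\W]$. A type is admissible if, at each position of the object,
\begin{itemize}
\item atoms agree with the cells that are read, and equalities and connectives are evaluated correctly;
\item a formula that also has a value at the immediate prefix has the same value there;
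\item $\varphi$ is true, in case the position is empty.
\end{itemize}
It remains to require that $\exists^{\ge n}v_{k+1}\psi$ is true at a position $\bar a$ of length $k$ iff $\psi$ is true at $n$ or more positions $\bar ab$. Those with $b\in\supp(\bar a)$ belong to the object of $\bar a$, and the others belong to the members of its ray $r$. So this is a threshold condition on $\hist(r)$ that depends on the type of the base. For $n=1$ it is a support condition. We let $K_r(t)$ impose all such conditions.

A model clearly gives a solution. Conversely, the cells of a solution define a structure, and by induction on formulas all the assigned truth values are correct in it.
\end{proof}

\begin{lemma}\label{elim}
Let $\mathcal Q$ be an orbit of objects of maximal dimension in a labelling problem, and let this dimension be at least two. Then there is a problem on $\mathcal O\setminus\mathcal Q$ that has solutions over exactly the same sets. If the sets $K_r(t)$ of the old problem are tame, then so are those of the new one, and the new problem can be computed.
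\end{lemma}
\begin{proof}
The label of an object in $\mathcal Q$ matters only for its own admissibility and for the rays on which it lies. We call these the rays of $\mathcal Q$.

\emph{Case 1: the objects of $\mathcal Q$ are not reversible.} The rays of $\mathcal Q$ are then disjoint, so they can be labelled independently of each other. Let $\rho$ be one of them, with base $P$ and predecessor $r$, and let $t$ be a type of $P$. We use the notation of Lemma \ref{rays}.

Let $K'$ consist of the histograms in $K_\rho(t)$ that use only admissible types extending $t$. By (i), a type of $\rho_b$ restricts to a type of $r_b$; let $\mu$ be the corresponding marginal map. By (ii), $t$ gives types to the objects $r_b$ with $b\in\supp(P)\setminus B$; let $h_t$ be their histogram. Put
\[\Phi(\rho,t)=h_t+\mu(K').\]
Suppose that the objects outside $\mathcal Q$ have been labelled and that $P$ has type $t$. Then $\rho$ can be labelled correctly iff $\hist(r)\in\Phi(\rho,t)$. Necessity is clear. For sufficiency, let $\hist(r)=h_t+\mu(g)$ with $g\in K'$. We can pick types $\tau_b$, for $b\in A\setminus\supp(P)$, which have histogram $g$ and restrict to the types of the objects $r_b$. Give $\rho_b$ the label prescribed by $\tau_b$. By (i), its type is then $\tau_b$.

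This condition links $P$ with the ray $r$, and we record it at the base of $r$. Consider the pairs $(\rho,t)$ in which $\rho$ has predecessor $r$. The permutations that fix $B$ pointwise have finitely many orbits on these pairs, and $\Phi$ is constant on each orbit. Call these orbits the \emph{requests} to $r$. We extend the label of each object by a set of \emph{granted} requests to the rays based on it. The old conditions are retained, which means that the old sets $K$ are replaced by their preimages under marginal maps. We add two conditions.
\begin{itemize}
\item If a request to $r$ is granted, then $\hist(r)$ belongs to the corresponding set $\Phi$.
\item A type of $P$ with old part $t$ is admissible only if it grants the request of $(\rho,t)$ for each ray $\rho$ of $\mathcal Q$ based on $P$. This makes sense because the base of the predecessor of $\rho$ is a face of $P$.
\end{itemize}
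By the previous paragraph, a solution of the new problem yields one of the old problem. Conversely, given an old solution, we grant exactly those requests whose sets contain the relevant histogram.

\emph{Case 2: the objects of $\mathcal Q$ are reversible.} By Lemma \ref{rays}, each of them lies on exactly two rays, and these have a common predecessor. Group the objects by this predecessor. Different groups can be labelled independently. The group of a ray $r$, whose base has support $B$, consists of the objects of $\mathcal Q$ that have two faces $r_y,r_w$ with $y\ne w$. All their proper faces are faces of $r_y$ or $r_w$.

Fix distinct $y,w\notin B$, and let $D$ be the set of types of $r_y$. Let $E$ be the set of all ways to label the objects of $\mathcal Q$ that have the faces $r_y$ and $r_w$, together with all their faces, so that these objects get admissible types. The map $\src$ returns the type of $r_y$, and the involution is induced by $(y\,w)$. Once the objects outside $\mathcal Q$ have been labelled, an admissible labelling of the group is the same thing as a coloured graph on $A\setminus B$ in which each vertex $b$ is coloured by the type of $r_b$.

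If $\rho$ is a ray of the group with base $r_y$, then $\hist(\rho)$ is a marginal of $\deg(y)$. Let $H_c$ be the set of vectors whose marginal lies in $K_\rho(c)$ for each such $\rho$. Then the group can be labelled correctly iff $\hist(r)\in\Gamma(H)$. So we replace $K_r(t)$ by $K_r(t)\cap\Gamma(H)$.

Both constructions are equivariant. They are effective and preserve tameness, by Lemma \ref{graphs} and the closure properties of tame sets.
\end{proof}

\begin{corollary}
If $\W$ has no independent triple, then satisfiability is decidable for $\CO[\W]$.
\end{corollary}
\begin{proof}
By the L\"owenheim--Skolem theorem it suffices to consider domains $A\subseteq\Omega$. Apply Lemma \ref{start}, and then Lemma \ref{elim} until only objects of dimension at most one remain. These are the object of the empty position and the members of its ray $r$. The final problem has a solution iff, for some admissible type $t$ of the base, $K_r(t)$ contains a non-zero histogram that uses only admissible types extending $t$.

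Since $K_r(t)$ is recursively enumerable, satisfiability is semi-decidable. Counting quantifiers are first-order definable, so unsatisfiability is semi-decidable by the completeness theorem. We run the two procedures in parallel.
\end{proof}

\section{Finite models}

The positive parts of Theorem \ref{mainfin} come from a closer look at the elimination. We use two known results. The first is that two-variable logic with equality has the finite model property \cite{mortimer}. The second is the effective semilinearity of many-sorted spectra \cite{kt}, see also \cite[Section 5]{blt}. It says that from a two-variable sentence with counting and unary symbols $U_1,\dots,U_\ell$ one can compute a Presburger formula that defines the set of vectors $(|U_1|,\dots,|U_\ell|)$ realized in its finite models.

Threshold sets are preserved by the operations of Case 1. This is clear for intersections, translations and preimages. For images, let $K\subseteq\Ni^D$ have threshold $N$, and let $\mu$ be a marginal map. If $g\in K$ and an entry of $\mu(g)$ is at least $N|D|$, then some entry of $g$ in its fibre is at least $N$. We may cut all larger entries of that fibre down to $N$ and then increase one of them at will. So $\mu(K)$ has threshold $N|D|$. For Case 2 we have the following lemma, which uses the familiar duplication of non-royal elements \cite{gkv}.

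\begin{lemma}\label{support}
If all $H_c$ are support sets, then $\Gamma(H)$ is a threshold set.
\end{lemma}
\begin{proof}
The set is closed by Lemma \ref{graphs}, so we show that it is open. Let $0\ne h\in\Gamma(H)$. Being an $H$-graph is expressible in two-variable logic with equality. Using fresh unary symbols as names of vertices, we can also say that colour $c$ has exactly $h(c)$ vertices if $h(c)$ is finite, and more than $2^{|E|}$ vertices otherwise. So some finite $H$-graph has these properties.

If a colour has more than $2^{|E|}$ vertices, then two of them, $v$ and $v'$, have the same set of outgoing edge colours. Add a vertex $v''$ of that colour, with $e(v'',v)=e(v',v)$ and $e(v'',u)=e(v,u)$ for $u\ne v$. It has the same set of outgoing colours as $v$, and the set of no other vertex changes. So the large colour classes can be increased to arbitrary finite sizes. Being closed, $\Gamma(H)$ then contains a neighbourhood of $h$.
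\end{proof}

We also need the following observation. Apart from taking preimages, which preserves threshold sets and support sets, an elimination changes the sets $K_r(t)$ only if $r$ is the predecessor of a ray being eliminated.

\begin{theorem}
Let $\W$ have no independent triple. If it has no turn, then $\CO[\W]$ has the finite model property. If it has no counted turn, then $\FO[\W]$ has the finite model property.
\end{theorem}
\begin{proof}
It suffices to show that all sets $K_r(t)$ remain threshold sets. We can then replace the infinite entries of the final histogram by large finite ones, and obtain a solution over a finite set.

If there is no turn, only Case 1 occurs, and we are done. Suppose that $\varphi\in\FO[\W]$ and that there is no counted turn. A ray of reversible objects is then not a predecessor, since otherwise Lemma \ref{rays}(i) would give a counted turn. So its sets remain support sets until it is eliminated. Hence Lemma \ref{support} applies whenever Case 2 occurs.
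\end{proof}

\begin{theorem}
If $\W$ has no independent triple and no double turn, then finite satisfiability is decidable for $\CO[\W]$.
\end{theorem}
\begin{proof}
Call a ray \emph{loaded} if it is obtained from a ray of reversible objects by taking predecessors one or more times. If a ray is not loaded, then no ray of which it is the predecessor is loaded or consists of reversible objects. So, by induction, the sets of rays that are not loaded remain threshold sets.

A ray $\rho$ of reversible objects is not loaded. Suppose that it is obtained from a ray through a reversible object $o$ with directions $y$ and $w$. By Lemma \ref{rays}, $\rho_y$ is a face of $o$ that omits $w$. This face is reversible and one of its directions is $y$, so we have a double turn. It follows that whenever Case 2 occurs, all $H_c$ are threshold sets.

We now run the elimination keeping only the finite vectors of each set $K_r(t)$, which are all that matter for finite $A$. We represent them by Presburger formulas. The operations of Case 1 are Presburger definable. In Case 2 we can find a threshold for the finite parts of the sets $H_c$ by trying $N=1,2,\dots$, since Presburger arithmetic is decidable. Being a finite $H$-graph is then expressible in two-variable logic with counting, so we can compute a Presburger formula for the finite part of $\Gamma(H)$. The final test is a Presburger sentence.
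\end{proof}

\section{Undecidable fragments and infinity axioms}

In this section we work in the full graph $G(\W)$, and we use the elements of $\Omega$ as names of variables. An \emph{assignment} into a structure $\mathfrak A$ is a map $\sigma:\Omega\to A$. A formula \emph{at} a position $\bar a$ of length $k$ is a formula $\theta\in\CO_k[\W]$, and it holds under $\sigma$ if $\mathfrak A\models\theta(\sigma\bar a)$. We abbreviate
\[\forall\bar a\,\theta\ :=\ \forall v_1\dots\forall v_k\Bigl(\bigwedge_{a_i=a_j}v_i=v_j\to\theta\Bigr),\]
and define $\exists\bar a\,\theta$ dually. Thus $\forall\bar a\,\theta$ says that $\theta$ holds under all assignments, injective or not. If $\theta$ is a formula at a choice $\bar aw$, we write $\exists w\,\theta$ for $\exists v_{k+1}\theta$.

A formula at a position containing $S$ \emph{expresses} $Q\subseteq A^S$ if it holds under exactly those $\sigma$ for which $\sigma|_S\in Q$. The next lemma shows that information really can travel along paths.

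\begin{lemma}\label{store}
Let $p$ be a node with support $S$ such that $[p]_S$ contains a cell, and let $n_1,\dots,n_\ell\in[p]_S$ be positions. There are formulas $\theta_i$ at $n_i$ and a sentence $\delta\in\FO[\W]$, without counting and over fresh symbols, with the following properties.
\begin{enumerate}
\item In each model of $\delta$, all the $\theta_i$ express one and the same relation.
\item For every non-empty $A$ and every $Q\subseteq A^S$, there is a model of $\delta$ with domain $A$ in which they express $Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
A \emph{test} at a position is a formula at it. A test at a cell $(\kappa,\bar b)$ is a symbol $R$ of kind $\kappa$, and it holds under $\sigma$ if $\sigma\bar b\in R^{\mathfrak A}$. We move a test along an edge whose ends contain $S$ as follows.
\begin{itemize}
\item From a cell to a position that reads it by the sequence $f_1\cdots f_m$, the test $R$ becomes $R(v_{f_1},\dots,v_{f_m})$.
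\item From $\bar a$ to $\bar ab$, the formula is unchanged.
\item From $\bar ab$ to $\bar a$, where $\bar a$ has length $k$, the formula $\theta$ becomes $\exists v_{k+1}(v_{k+1}=v_i\land\theta)$ if $b=a_i$. It becomes $\exists v_{k+1}\theta$ if $b$ does not occur in $\bar a$.
\item From $\bar a$ to a cell that it reads by $f_1\cdots f_m$, the formula $\theta$ becomes a fresh symbol $R$, and we add the conjunct $\forall\bar a\,(R(v_{f_1},\dots,v_{f_m})\leftrightarrow\theta)$ to $\delta$.
\end{itemize}
Suppose that the old test expresses $Q$. In the first three cases the new test then expresses $Q$. In the last case it expresses $Q$ iff the new conjunct holds, and this can be arranged because the cell contains $S$.

Start with a fresh symbol at a cell of $[p]_S$. Move it to $p$, and from there to each $n_i$, along paths that keep $S$. The test at $p$ always expresses some relation, since $\supp(p)=S$. This gives the first claim. For the second, interpret every fresh symbol so that it expresses $Q$.
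\end{proof}

We may therefore \textbf{store} a new relation $Q$ on $p$ and use it at every position that has $p$ as a face. The sentences $\delta$ are added tacitly. We may also use $Q$ with arguments renamed by a permutation $\pi$ at a position $n$ that has $\pi p$ as a face. To see this, apply the lemma to $\pi^{-1}n$ and regard the resulting formula as a formula at $n$. We display only the relevant arguments of stored relations and call the others \emph{parameters}.

A path from a choice $\bar aw$ that keeps $w$ and avoids cells stays among the extensions of $\bar aw$. So the hypothesis of the lemma holds if $p$ is a proper face of $\bar aw$ containing $w$. It also holds for every face of a choice in a turn, because neither choice of a turn extends the other.

Recall that it is $\Pi^0_1$-complete whether a finite set of tiles tiles $\N\times\N$ \cite{berger}. Moreover, the sets admitting no tiling are recursively inseparable from those admitting a doubly periodic one \cite{gk}.

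\begin{theorem}
If $\W$ has an independent triple, then satisfiability is $\Pi^0_1$-hard for $\FO[\W]$, and its unsatisfiable and finitely satisfiable sentences are recursively inseparable.
\end{theorem}
\begin{proof}
Take a triple in a node $n$. By Lemma \ref{faces} we may pass to a face and assume that the closure of the triple is all of $\supp(n)$, and then that $n$ is a choice $\bar aw$. Since $\supp(\bar a)$ is a flat, $w$ belongs to the triple. Call the other two elements $x$ and $y$.

Let $p$ and $q$ be faces with supports $\cl_n\{x,w\}$ and $\cl_n\{y,w\}$. Then $p$ omits $y$ and $q$ omits $x$. By Lemma \ref{faces}(d), $(w\,y)p$ and $(w\,x)q$ are faces of $\bar a$.

Given a finite set of tiles, store $H(x,w)$ and $T_t(x,w)$ on $p$, and store $V(y,w)$ and $T'_t(y,w)$ on $q$, for each tile $t$. We can then also use $T_t(x,y)$ and $T'_t(y,x)$ at $\bar a$ and at $\bar aw$. Consider the conjunction of the following sentences.
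\begin{gather*}
\forall\bar a\,\Bigl(\text{exactly one $T_t(x,y)$ holds}\ \land\ \bigwedge_t\bigl(T_t(x,y)\leftrightarrow T'_t(y,x)\bigr)\Bigr)\\
\forall\bar a\,\bigl(\exists w\,H(x,w)\land\exists w\,V(y,w)\bigr)\\
\forall\bar aw\,\neg\bigl(H(x,w)\land T_t(x,y)\land T'_{t'}(y,w)\bigr)\qquad\text{if $t'$ does not fit to the right of $t$}\\
\forall\bar aw\,\neg\bigl(V(y,w)\land T_t(x,y)\land T_{t'}(x,w)\bigr)\qquad\text{if $t'$ does not fit above $t$}
\end{gather*}
In a model, fix arbitrary values for the parameters, so that all stored relations become binary. Choose sequences $(x_i)$ and $(y_j)$ with $H(x_i,x_{i+1})$ and $V(y_j,y_{j+1})$. Placing at $(i,j)$ the tile $t$ with $T_t(x_i,y_j)$ gives a tiling.

Conversely, a tiling gives a model on $\N$, and a doubly periodic tiling gives a model on some $\mathbb Z/m\mathbb Z$. In these models $H$ and $V$ are the successor relation, and all stored relations ignore the parameters.
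\end{proof}

\begin{theorem}
If $\W$ has a turn, then $\CO[\W]$ lacks the finite model property. If it has a counted turn, then so does $\FO[\W]$.
\end{theorem}
\begin{proof}
Let the turn be $(\bar aw,\bar by)$, and store $Q(y,w)$ on $\bar aw$. The sentence
\[\forall\bar b\,\exists y\,Q(y,w)\ \land\ \exists\bar a\,\forall w\,\neg Q(y,w)\ \land\ \forall\bar a\,\exists^{\le1}w\,Q(y,w)\]
holds on $\N$ if $Q(y,w)$ means $y=w+1$. In any model, take the parameters provided by the second conjunct and choose for each $w$ some $y$ with $Q(y,w)$. This map is injective and not surjective, so the model is infinite.

Suppose now that $\bar aw$ is a proper face of a choice $\bar cw$, and let $z\in\supp(\bar c)\setminus\supp(\bar a)$. By Lemma \ref{faces}(d), $(w\,z)(\bar aw)$ is a face of $\bar c$. So the last conjunct can be replaced by $\forall\bar cw\,\bigl(Q(y,w)\land Q(y,z)\to w=z\bigr)$.
\end{proof}

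\begin{theorem}
If $\W$ has a double turn, then finite satisfiability is undecidable for $\CO[\W]$.
\end{theorem}
\begin{proof}
It is undecidable whether a finite system of equations of the forms $X_i=1$, \ $X_i+X_j=X_k$ with $i\ne j$, and $X_i\cdot X_j=X_k$ has a solution in $\N$ \cite{mat}. We reduce this problem to finite satisfiability.

Let the two turns be $(\bar cw,\bar dy)$ and $(\bar ay,\bar bx)$, where $\bar ay$ is a face of $\bar cw$ that omits $w$. For each unknown store $X_i(y)$ on $\bar b$. For each product equation store a separate relation $F(x,y)$ on $\bar ay$.

By Lemma \ref{faces}(d), $(x\,y)\bar b$ is a face of $\bar ay$, and $(y\,w)(\bar ay)$ is a face of $\bar dy$. Hence $(y\,w)\bar b$ is a face of $\bar dy$ as well. So at $\bar cw$ we can use $F(x,y)$, $F(x,w)$, $X_i(x)$, $X_i(y)$ and $X_i(w)$.

Let $\alpha(x,y)$ and $\beta(x,y)$ be Boolean combinations of $F(x,y)$ and the formulas $X_i(x)$ and $X_i(y)$. Store a fresh relation $M(x,y,w)$ on $\bar cw$, and let $\alpha\preceq\beta$ be the sentence
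\[\forall\bar c\,\exists w\,\bigl(\alpha(x,y)\to M(x,y,w)\land\beta(x,w)\bigr)\ \land\ \forall\bar d\,\exists^{\le1}y\,M(x,y,w).\]
It implies that, for all $x$ and all parameters, $|\{y\mid\alpha(x,y)\}|\le|\{y\mid\beta(x,y)\}|$. Conversely, if these inequalities hold, then $M$ can be chosen so that the sentence is true. Write $\alpha\approx\beta$ for $(\alpha\preceq\beta)\land(\beta\preceq\alpha)$. We translate the equations as follows.
\begin{align*}
X_i=1:\quad&\forall\bar a\,\exists^{=1}y\,X_i(y)\\
X_i+X_j=X_k:\quad&\forall\bar b\,\neg\bigl(X_i(y)\land X_j(y)\bigr)\ \land\ \bigl[(X_i(y)\lor X_j(y))\approx X_k(y)\bigr]\\
X_i\cdot X_j=X_k:\quad&\forall\bar ay\,\bigl(F(x,y)\to X_k(y)\bigr)\ \land\ \forall\bar b\,\bigl(X_k(y)\to\exists^{=1}x\,F(x,y)\bigr)\\
&\land\ \bigl[F(x,y)\approx(X_i(x)\land X_j(y))\bigr]
\end{align*}
In a finite model, fix the parameters arbitrarily. The sizes of the sets $X_i$ then solve the system. In particular, the translation of a product says that $|F|$ equals both $|X_k|$ and $|X_i|\cdot|X_j|$.

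Conversely, given a solution, take pairwise disjoint sets $X_i$ of the right sizes in a non-empty finite domain. For each product fix a bijection from $X_k$ to $X_i\times X_j$, and let $F(x,y)$ say that $x$ is the first coordinate of the image of $y$. Let all stored relations ignore the parameters. This gives a finite model.
\end{proof}

This completes the proofs of Theorems \ref{main} and \ref{mainfin}.

\section{Conclusion}

We have classified all argument-sequence fragments with unrestricted equality according to the decidability of their satisfiability problem. Such a fragment may have any number of variables, but it is decidable exactly when no three of them can be varied independently. Counting quantifiers do not move this border, although they do affect the finite model property.

Three questions remain. First, our satisfiability algorithm runs two semi-decision procedures in parallel and gives no complexity bound. It would be interesting to read the exact complexity off the graph $G(\W)$.

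Secondly, we have classified finite satisfiability only in the presence of counting. Without it, the problem is open for patterns that have a counted turn and a double turn but no independent triple. The reduction above may then yield only inequalities of the form $X_k\le X_i\cdot X_j$.

Thirdly, one could restrict equality atoms by a pattern of their own, so as to include the fluted and adjacent fragments. Some paths of $G(\W)$ can then no longer be used, and the criterion would have to take this into account.

\begin{thebibliography}{99}
\bibitem{bkp} B. Bednarczyk, D. Kojelis and I. Pratt-Hartmann. The adjacent fragment and Quine's limits of decision. arXiv:2409.01231, 2024.
\bibitem{blt} M. Benedikt, C.-H. Lu and T. Tan. Analysis of logics with arithmetic. arXiv:2508.03574, 2025.
\bibitem{berger} R. Berger. The undecidability of the domino problem. \emph{Memoirs of the AMS}, 66, 1966.
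\bibitem{bkl} M. Boja\'nczyk, B. Klin and S. Lasota. Automata theory in nominal sets. \emph{Logical Methods in Computer Science}, 10(3), 2014.
\bibitem{bgg} E. B\"orger, E. Gr\"adel and Y. Gurevich. \emph{The Classical Decision Problem}. Springer, 1997.
\bibitem{gkv} E. Gr\"adel, P. Kolaitis and M. Vardi. On the decision problem for two-variable first-order logic. \emph{Bulletin of Symbolic Logic}, 3(1):53--69, 1997.
\bibitem{gor} E. Gr\"adel, M. Otto and E. Rosen. Two-variable logic with counting is decidable. In \emph{LICS}, 1997.
\bibitem{gk} Y. Gurevich and I. Koryakov. Remarks on Berger's paper on the domino problem. \emph{Siberian Mathematical Journal}, 13:319--321, 1972.
\bibitem{herzig} A. Herzig. A new decidable fragment of first order logic. In \emph{Abstracts of the Third Logical Biennial}, Varna, 1990.
\bibitem{jaakkola} R. Jaakkola. Ordered fragments of first-order logic. In \emph{MFCS}, LIPIcs 202, 62:1--62:14, 2021. arXiv:2103.08046.
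\bibitem{kojelis} D. Kojelis. On homogeneous models of fluted languages. In \emph{CSL}, LIPIcs 326, article 9, 2025. arXiv:2411.19084.
\bibitem{kt} E. Kopczy\'nski and T. Tan. Regular graphs and the spectra of two-variable logic with counting. \emph{SIAM Journal on Computing}, 44(3), 2015. arXiv:1304.0829.
\bibitem{mat} Y. Matiyasevich. \emph{Hilbert's Tenth Problem}. MIT Press, 1993.
\bibitem{mortimer} M. Mortimer. On languages with two variables. \emph{Mathematical Logic Quarterly}, 21(1):135--140, 1975.
\bibitem{ph05} I. Pratt-Hartmann. Complexity of the two-variable fragment with counting quantifiers. \emph{Journal of Logic, Language and Information}, 14(3):369--395, 2005.
\bibitem{ph21} I. Pratt-Hartmann. Fluted logic with counting. In \emph{ICALP}, 2021.
\bibitem{pst} I. Pratt-Hartmann, W. Szwast and L. Tendera. The fluted fragment revisited. \emph{Journal of Symbolic Logic}, 84(3), 2019.
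\bibitem{quine} W. V. Quine. On the limits of decision. In \emph{Proceedings of the 14th International Congress of Philosophy}, volume III, 1969.
\bibitem{yp} H. Yin and M. Pascucci. Decidability of ordered fragments of FOL via modal translation. \emph{CEUR Workshop Proceedings}, 3733, 2024.
\end{thebibliography}

\end{document}
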